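\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{quest}{Question}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ord}{\mathcal{O}}

\title{Simple Drawings of Arbitrary Graphs Up to Triangle Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangle flip moves an edge of a drawing across the crossing of two other
edges. By Gioan's Theorem and its extension by Aichholzer et al., two simple
drawings of a complete multipartite graph are related by triangle flips exactly
when they have the same extended rotation system. This criterion can fail as
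soon as one edge is added or two edges are removed.

We give a criterion that holds for every connected graph: two simple drawings
on the sphere are related by triangle flips if and only if, for every three
edges, the subdrawings formed by these edges are. The same is true for cellular
drawings on every closed oriented surface, and $O(m^6)$ flips suffice for
graphs with $m$ edges. Thus the information carried by triples of edges is a
complete invariant of simple drawings up to flips. We also show that it can be
decided in polynomial time whether given triple information comes from a simple
drawing.

The criterion is tight. Pairs of edges are not enough, and without simplicity
or without connectivity no bounded number of edges is enough.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a simple drawing of a graph, any two edges share at most one point. If three
pairwise crossing edges bound a triangular cell, one of them can be pushed
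across the crossing of the other two. This operation is a \emph{triangle flip},
and drawings that are related by a sequence of such flips are
\emph{flip-equivalent}. Gioan's Theorem~\cite{amrs,gioan05,gioan22} says that
the flip class of a simple drawing of $K_n$ is determined by the cyclic orders
of the edges around the vertices. Schaefer~\cite{schaefer} extended it to $K_n$
minus a non-perfect matching. Aichholzer, Chiu, Hoang, Hoffmann, Kyn\v{c}l,
Maus, Vogtenhuber, and Weinberger~\cite{source} proved that for complete
multipartite graphs the flip class is determined by the \emph{extended rotation
system} (ERS), which lists the cyclic orders at all vertices and crossings.

They also showed that the ERS no longer suffices for $K_{s,t}$ minus two edges
or plus one edge. In their examples, an edge crosses two non-crossing edges in
different orders, which no flip can repair. This led them to ask for which
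graphs a Gioan-type theorem holds once such evidently necessary conditions are
imposed~\cite[Question~2]{source}.

We show that if one imposes all conditions that can be seen on three edges, the
answer is: for all connected graphs, and on all closed oriented surfaces. Three
pairwise crossing edges span a \emph{crossing triangle} if they could be
flipped were the rest of the drawing absent. A drawing is \emph{cellular} if
all its cells are disks. On the sphere, this just means that the union of the
edges is connected, so it covers all drawings of connected graphs as well as
connected arrangements of pseudosegments.

\begin{theorem}\label{thm:main}
Let $D_1$ and $D_2$ be cellular simple drawings of a graph with $m$ edges on a
closed oriented surface. The following are equivalent.
\begin{enumerate}
\item[(i)] $D_1$ and $D_2$ are flip-equivalent.
\item[(ii)] For every set $F$ of at most three edges, the subdrawings $D_1[F]$
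and $D_2[F]$ are flip-equivalent.
\item[(iii)] $D_1$ and $D_2$ have the same ERS. Moreover, whenever an edge $e$
crosses two edges $f,g$ in different orders in $D_1$ and $D_2$, the edges
$e,f,g$ span a crossing triangle in $D_1$, and the order of $e,g$ along $f$ and
the order of $e,f$ along $g$ differ as well.
\end{enumerate}
If these conditions hold, then $O(m^6)$ triangle flips transform $D_1$ into
$D_2$.
\end{theorem}

The subdrawings in (ii) forget all other edges \emph{and vertices}. In
particular, nothing is assumed about what lies inside a crossing triangle.
Since three edges have at most six endpoints, Theorem~\ref{thm:main} reduces
Gioan's Theorem and the theorem of Aichholzer et al.\ to graphs on at most six
vertices. Its proof uses neither of them.

Simplicity, connectivity, and the number three are all needed.

\begin{theorem}\label{thm:tight}
Theorem~\ref{thm:main} fails on the sphere if ``three'' is replaced by ``two''.
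For every $k$, there are two drawings on the sphere that are not
flip-equivalent although all their subdrawings with at most $k$ edges are. They
can be chosen to be simple but not connected, or connected but not simple.
\end{theorem}

We derive Theorem~\ref{thm:main} from a stronger statement, in which the target
is not known to be a drawing at all. To \emph{invert} a crossing triangle means
to reverse formally, on each of its three edges, the relative order of the
other two. A set of crossing triangles is \emph{consistent} if, after all of
them are inverted, the crossings on each edge are still linearly ordered.

\begin{theorem}\label{thm:reorder}
Let $D$ be a connected simple drawing with $m$ edges on a closed oriented
surface, and let $\I$ be a consistent set of crossing triangles of $D$. Then
$O(m^6)$ triangle flips transform $D$ into a drawing whose crossing orders are
those obtained from $D$ by inverting $\I$.
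\end{theorem}

The \emph{triple system} of a simple drawing consists of its ERS, its crossing
triangles, and its crossing orders up to inversion of crossing triangles. By
Theorem~\ref{thm:main}, it is a complete invariant of cellular simple drawings
up to flips, just as the rotation system is for $K_n$. For complete graphs,
Kyn\v{c}l~\cite{kyncl11,kyncl20} showed that one can decide in polynomial time
whether prescribed crossing pairs are realized by a simple drawing. For general
graphs this problem is NP-complete, already for
matchings~\cite{kratochvil,km}. With triples in place of pairs, it becomes
tractable for all graphs.

\begin{theorem}\label{thm:realize}
There is a polynomial-time algorithm that decides whether a given abstract
triple system is the triple system of a cellular simple drawing. If it is, the
algorithm constructs such a drawing and determines its surface, which is unique
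up to homeomorphism.
\end{theorem}

\paragraph{Number of triangle flips.}
For drawings on the sphere with $n$ vertices, Schaefer~\cite{schaefer} obtained
a bound of $O(n^{20})$ flips for complete graphs, and Aichholzer et
al.~\cite{source} obtained $O(n^{16})$ for complete multipartite graphs.
Theorem~\ref{thm:main} gives $O(n^{12})$ for all graphs and surfaces. We make
no attempt to optimize this bound, and it does not match the lower bound of
$\Omega(n^6)$ from~\cite{source}.

\paragraph{Motivation and related work.}
The prototype of all these results is Ringel's theorem that simple arrangements
of pseudolines are connected by triangle flips~\cite{ringel}; see also
Roudneff~\cite{roudneff}. In such an arrangement every triple spans a crossing
triangle. Theorem~\ref{thm:reorder} then specializes to Ringel's theorem
together with the description of arrangements by signotopes due to Felsner and
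Weil~\cite{fw}.

For curves on surfaces, results of Hass and Scott~\cite{hs}, de Graaf and
Schrijver~\cite{dgs}, and Paterson~\cite{paterson} relate \emph{homotopic}
curves by Reidemeister moves. Aougab and Gaster~\cite{ag} showed that a filling
system of closed curves is determined up to mapping classes by its dual cube
complex. In these results the hypothesis is global. In Theorem~\ref{thm:main}
it is local, and the homotopy classes of the edges are part of the conclusion.

Our proof corrects one edge at a time, a scheme taken from Arroyo, McQuillan,
Richter, and Salazar~\cite{amrs} and from~\cite{source}.
Lemmas~\ref{lem:cell} and~\ref{lem:clear} are variants of known sweeping
arguments~\cite{fw,schaefer,sh}; we prove them in the form that we need. The
main new ingredient is Lemma~\ref{lem:empty}, by which a triangle that has to
be inverted contains no vertex. Such a statement was known for
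complete~\cite{amrs} and for complete bipartite graphs~\cite{source}, with
proofs that rely on the presence of many further edges. Our argument uses at
most two further edges, which exist by connectivity.

\paragraph{Outline.}
Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:empty} shows that
invertible triangles are empty, and Section~\ref{sec:tight} contains the
examples for Theorem~\ref{thm:tight}. Theorems~\ref{thm:main}
and~\ref{thm:reorder} are proved in Section~\ref{sec:main}, and
Theorem~\ref{thm:realize} in Section~\ref{sec:realize}. Section~\ref{sec:open}
lists open questions.

\section{Definitions and preliminaries}\label{sec:def}

Graphs are finite and labeled, and they have no loops, parallel edges, or
isolated vertices. Every edge has a fixed direction, and $m$ denotes the number
of edges. Surfaces are closed, connected, and oriented.

\paragraph{Drawings.}
A \emph{drawing} represents vertices by distinct points and edges by simple
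curves that contain no vertex other than their endpoints. Two edges meet in
finitely many points, each being a common endpoint or a proper crossing, and no
three edges pass through the same crossing. The drawing is \emph{simple} if any
two edges meet at most once. It is \emph{connected} if the union of its edges
is connected. The components of the complement of this union are the
\emph{cells}, and the drawing is \emph{cellular} if they are all open disks.
Cellular drawings are connected, and on the sphere the converse holds. For a
set $F$ of edges, the \emph{subdrawing} $D[F]$ consists of these edges and
their endpoints.

\paragraph{Strong isomorphism and extended rotation systems.}
Two drawings of a graph are \emph{strongly isomorphic} if an
orientation-preserving homeomorphism of the surface maps one to the other,
respecting all labels. The \emph{rotation} of a vertex or crossing is the
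clockwise cyclic order of the edge pieces around it. The \emph{ERS} of a simple
drawing consists of its pairs of crossing edges and all rotations.

Replace every crossing by a vertex of degree four. The rotation system of the
resulting embedded graph is determined by the ERS and the order of the
crossings along each edge. A cellular embedding is determined by its rotation
system up to an orientation-preserving homeomorphism~\cite{mt}. Hence two
cellular simple drawings with the same ERS and the same crossing orders are
strongly isomorphic.

\paragraph{Crossing triangles.}
Let $e,f,g$ be pairwise crossing edges of a simple drawing. The three arcs
between their crossings form a simple closed curve. If this curve bounds an
open disk that is disjoint from $e$, $f$, and $g$, we call the disk the
\emph{crossing triangle} $\Delta(e,f,g)$. It is unique, and it is a cell of
$D[\{e,f,g\}]$. The three arcs are its \emph{sides} and the three crossings are
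its \emph{corners}. At each corner, it occupies the quadrant between the two
sides that meet there. We write $efg$ for the set $\{e,f,g\}$, and we identify
a crossing triangle with its triple of edges where convenient.

A crossing triangle is \emph{empty} if it contains no vertex; edges may still
pass through it. A \emph{chord} of a crossing triangle is an edge that meets it
but has no endpoint in it.

\begin{observation}\label{obs:basic}
The following hold in every simple drawing.
\begin{enumerate}
\item[(a)] A chord crosses exactly two sides, and it meets the triangle in the
arc between these two crossings.
\item[(b)] If the closed curve of three pairwise crossing edges bounds an open
disk without vertices, then this disk is an empty crossing triangle.
\end{enumerate}
\end{observation}

\begin{proof}
A chord crosses the boundary a positive even number of times and each side at
most once, which gives (a). For (b), a part of one of the three edges that
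leaves the closed curve at a corner never meets the curve again. If it entered
the disk, it would end at a vertex inside.
\end{proof}

\paragraph{Triangle flips.}
A \emph{triangle flip} applies to a cell that is a disk whose boundary consists
of three crossings and three edge pieces. It redraws one of the three edges in
a small neighborhood of the cell so that the edge passes on the other side of
the opposite corner. Up to strong isomorphism, the result does not depend on
which edge is redrawn. In a simple drawing, flips apply exactly to those
crossing triangles that are cells. Two drawings are \emph{flip-equivalent} if
flips transform one into a drawing that is strongly isomorphic to the other.

A flip preserves simplicity, the ERS, connectivity, and cellularity. It also
preserves which triples span crossing triangles, and which of these are empty.
This is clear for the flipped triple. For any other triple, carry out the flip
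by redrawing an edge outside that triple.

\paragraph{Order systems.}
An \emph{order system} specifies, for every edge $e$ and every two edges $f,g$
that cross $e$, which of $f$ and $g$ comes first on $e$. It is
\emph{transitive on $e$} if these choices form a linear order, and
\emph{transitive} if this holds for all edges. A simple drawing $D$ has a
transitive order system $\Ord(D)$.

Let $\Ord$ be an order system and let $\I$ be a set of triples of pairwise
crossing edges. We obtain $\Ord^{\I}$ by reversing, for each $efg\in\I$, the
order of $f,g$ on $e$, the order of $e,g$ on $f$, and the order of $e,f$ on
$g$. Flipping a triangle $\tau$ of $D$ changes the order system to
$\Ord(D)^{\{\tau\}}$.

A set $\I$ of crossing triangles of $D$ is \emph{consistent on $e$} if
$\Ord(D)^{\I}$ is transitive on $e$, and \emph{consistent} if this holds for
all edges. Suppose that $\I$ is consistent on $e$ and that $e$ crosses $f,g,h$
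in this order or its reverse in $D$. Then transitivity gives two rules:
\begin{enumerate}
\item[(R1)] If $efh\in\I$, then $efg\in\I$ or $egh\in\I$.
\item[(R2)] If $efg\in\I$ and $egh\in\I$, then $efh\in\I$.
\end{enumerate}
Note that a triple can lie in $\I$ only if its edges cross pairwise and span a
crossing triangle.

\section{Invertible triangles are empty}\label{sec:empty}

A vertex inside a crossing triangle prevents the triangle from ever being
flipped. We show that it even prevents a formal inversion, and that this can be
seen on five edges.

\begin{lemma}\label{lem:empty}
Let $D$ be a connected simple drawing, and let $\Delta=\Delta(a,b,c)$ be a
crossing triangle that contains a vertex. Then there is a set
$F\supseteq\{a,b,c\}$ of at most five edges such that no consistent set of
crossing triangles of $D[F]$ contains $abc$. In particular, all members of a
consistent set of crossing triangles of $D$ are empty.
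\end{lemma}

\begin{proof}
The second statement follows from the first, because the members of a
consistent set that lie within $F$ form a consistent set for $D[F]$.

Let $A$ be the set of edges with an endpoint in $\Delta$. It is nonempty and
contains none of $a,b,c$. We denote the corners of $\Delta$ by $\chi_{ab}$,
$\chi_{bc}$, and $\chi_{ac}$.

\medskip\noindent\textbf{Case 1: Some edge $f\in A$ crosses one of $a,b,c$.}
Let $F=\{a,b,c,f\}$, and suppose that $\I$ is consistent for $D[F]$ and
contains $abc$. Traverse $f$ towards an endpoint in $\Delta$, and let $x$ be
its last crossing with $a\cup b\cup c$. At $x$, the edge $f$ enters $\Delta$,
say through the side on $a$. Every crossing of $f$ with $b$ or $c$ precedes
$x$.

The order on $a$ is $b,f,c$. By (R1), and by the symmetry between $b$ and $c$,
we may assume that $abf\in\I$. Consider $\Delta(a,b,f)$. Its side on $a$ runs
from $\chi_{ab}$ to $x$, and its side on $f$ is traversed before $x$. So along
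the arc from $\chi_{ab}$ to $x$, it lies on the side of $a$ that faces away
from $\Delta$. Its side on $b$ therefore leaves $\chi_{ab}$ in the direction
away from $\chi_{bc}$. Hence the order on $b$ is $f,a,c$, and (R2) yields
$bcf\in\I$.

Let $z$ be the crossing of $f$ and $c$. There are two possibilities for its
position on $c$.

\smallskip\noindent\emph{Case 1.1: The points $z$ and $\chi_{ac}$ lie on the
same side of $\chi_{bc}$ along $c$.}
Then $\Delta'=\Delta(b,c,f)$ occupies the same quadrant at $\chi_{bc}$ as
$\Delta$. Its side on $b$ runs from $\chi_{bc}$ through $\chi_{ab}$ to $f$.
Consequently, the arc of $a$ from $\chi_{ab}$ to $x$ starts into $\Delta'$. The
interior of this arc meets none of $b,c,f$, so it stays in $\Delta'$. Thus $x$
lies on the boundary of $\Delta'$, necessarily on its side on $f$. But both
ends of this side precede $x$ on $f$, a contradiction.

\smallskip\noindent\emph{Case 1.2: The point $\chi_{bc}$ lies between $z$ and
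$\chi_{ac}$ on $c$.}
Then the order on $c$ is $f,b,a$, and (R2) yields $acf\in\I$. The sides of
$\Delta(a,c,f)$ leave $\chi_{ac}$ towards $x$ and towards $\chi_{bc}$. So this
triangle occupies the same quadrant at $\chi_{ac}$ as $\Delta$, and along the
arc from $\chi_{ac}$ to $x$ it lies on the same side of $a$ as $\Delta$. Hence
its side on $f$ leaves $x$ into $\Delta$. This means that $z$ comes after $x$
on $f$, a contradiction.

\medskip\noindent\textbf{Case 2: No edge of $A$ crosses any of $a,b,c$.}
Then all edges of $A$ lie inside $\Delta$. As $D$ is connected, some edge
$s\in A$ meets an edge $h\notin A$. Their common point lies in $\Delta$, so it
is a crossing and $h$ is a chord of $\Delta$. Say that $h$ crosses the sides on
$a$ and $b$. Let $F=\{a,b,c,h,s\}$, and suppose that $\I$ is consistent for
$D[F]$ and contains $abc$.

Since $s$ crosses none of $a,b,c$, no member of $\I$ contains $s$ together with
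one of these edges. The order on $h$ is $a,s,b$, so $abh\notin\I$ by (R1). The
order on $a$ is $b,h,c$ and the order on $b$ is $a,h,c$. Applying (R1) to both
gives $ach\in\I$ and $bch\in\I$. In particular, $c$ crosses $h$, and it does so
outside the arc $h\cap\Delta$. By the symmetry between $a$ and $b$, we may
assume that the order on $h$ is $c,a,s,b$. Now (R1), applied on $h$ to $c,s,b$,
shows that $csh\in\I$ or $bsh\in\I$. Both are impossible.
\end{proof}

\section{Theorem~\ref{thm:main} is tight}\label{sec:tight}

The third example below uses the braid group $B_k$, with generators
$\sigma_1,\dots,\sigma_{k-1}$ and full twist $\theta$. A word is
\emph{positive} if it contains no inverses. We need three standard
facts~\cite{garside,kt}.
\begin{itemize}
\item Two positive words represent the same braid if and only if they are
related through positive words by the relations
$\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and
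$\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\ge2$.
\item For every braid $\beta$ and all sufficiently large $N$, the braid
$\theta^N\beta$ is represented by a positive word.
\item The pure braids that become trivial when strand $k$ is deleted form a
free group on generators $A_1,\dots,A_{k-1}$, where $A_i$ links strand $k$ with
strand $i$ and becomes trivial when strand $i$ is deleted.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
\emph{Two edges.} Draw a horizontal edge $e$ and two disjoint vertical edges
$f,g$ that cross it. For the second drawing, exchange the positions of $f$ and
$g$. Any two edges form strongly isomorphic subdrawings. However, the orders on
$e$ differ, and no flip is possible.

\smallskip
For the remaining two examples, it suffices to find drawings with arbitrarily
many edges that are not flip-equivalent, while deleting any one edge makes them
flip-equivalent.

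\smallskip
\emph{Connectivity.} Draw a labeled $k$-cycle without crossings, and add a
disjoint edge on its left in one drawing and on its right in the other. These
drawings admit no flip and are not strongly isomorphic. After the deletion of
any edge, they are strongly isomorphic.

\smallskip
\emph{Simplicity.} Let $k\ge3$. Given a positive word $w$ in $B_k$, draw its
wiring diagram from left to right. Join the left ends of the wires without
crossings to a common vertex, and let the right ends be leaves. This gives a
connected drawing $D_w$ of the star $K_{1,k}$, whose edges we label by the
order of the wires on the left.

The outer cell and the cells at the center of the star have a vertex on their
boundary, so they cannot be flipped. Any other cell with three corners
corresponds, up to commutations, to a subword $\sigma_i\sigma_{i\pm1}\sigma_i$,
and flipping it applies the braid relation. The sequences of crossings along
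the edges determine $w$ up to commutations. Together with the first fact above,
this shows that $D_w$ and $D_{w'}$ are flip-equivalent if and only if $w$ and
$w'$ represent the same braid.

Let $\beta=[\dots[[A_1,A_2],A_3],\dots,A_{k-1}]$. This iterated commutator of
distinct free generators is nontrivial, but it becomes trivial when any one
strand is deleted. Choose $N$ and positive words $w$ and $w'$ that represent
$\theta^N$ and $\theta^N\beta$. Then $D_w$ and $D_{w'}$ are not
flip-equivalent. Deleting the same edge from both leaves the drawings of two
positive words for the same braid in $B_{k-1}$, and these are flip-equivalent.
\end{proof}

\section{A Gioan-type theorem for all graphs}\label{sec:main}

By Lemma~\ref{lem:empty}, the triangles to be inverted contain no vertices.
They need not be cells, because other edges may pass through them. We first
show how to find a cell in a suitable family of triangles and how to remove
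chords. Then we correct the edges one at a time.

\subsection{Finding a triangle to flip}

If a side of a crossing triangle is designated as its \emph{base}, we call the
other two sides its \emph{legs}.

\begin{lemma}\label{lem:cell}
Let $e$ be an edge of a simple drawing, and let $\T$ be a nonempty set of empty
crossing triangles, each with its base on $e$. Suppose that whenever
$\Delta(e,f,g)\in\T$ and an edge $h$ crosses its leg on $f$, the edges $e,f,h$
span a triangle in $\T$. Then some member of $\T$ is a cell.
\end{lemma}

\begin{proof}
Some member of $\T$ has an uncrossed leg. Indeed, if the leg on $f$ of a member
is crossed, and $h$ is the edge that crosses it closest to $e$, then
$\Delta(e,f,h)$ is such a member.

Among the members with an uncrossed leg, choose $\Delta=\Delta(e,f,g)$ whose
base is minimal with respect to inclusion. Say that its leg on $f$ is
uncrossed. Suppose that its leg on $g$ is crossed, and let $h$ be the edge that
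crosses it closest to $e$. Then $h$ is a chord of $\Delta$ that avoids the leg
on $f$, so it crosses the base. The triangle $\Delta(e,g,h)$ lies in $\T$, has
an uncrossed leg on $g$, and has a smaller base. This contradicts the choice of
$\Delta$.

So both legs of $\Delta$ are uncrossed, and by Observation~\ref{obs:basic}(a)
it has no chord. As $\Delta$ is empty, it is a cell.
\end{proof}

\begin{lemma}\label{lem:clear}
An empty crossing triangle $\Delta$ of a simple drawing can be turned into a
cell by $O(m^3)$ triangle flips, each of which redraws one of the original
chords of $\Delta$.
\end{lemma}

\begin{proof}
It suffices to remove one chord with $O(m^2)$ flips that redraw only this
chord.

By Observation~\ref{obs:basic}, every chord cuts off a corner of $\Delta$ and
forms an empty crossing triangle with the two edges at this corner. Choose a
chord $h$ for which this triangle $T=\Delta(a,b,h)$ is minimal with respect to
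inclusion, and regard its side on $h$ as the base. A chord of $T$ that crossed
both legs would cut off a smaller triangle. Hence
\begin{equation}\label{eq:base}
\text{every chord of $T$ crosses the base of $T$.}
\end{equation}

Let $\T$ be the set of crossing triangles that are contained in $T$ and have a
side on $h$. It contains $T$. Suppose that $\Delta(h,f,g)\in\T$ and that an
edge $\ell$ crosses its leg on $f$. Then $\ell$ is a chord of $T$, so it
crosses the base of $T$ by~\eqref{eq:base}. The closed curve of $h,f,\ell$ thus
lies in the closure of $T$ and bounds a disk in $T$. By
Observation~\ref{obs:basic}(b), this disk belongs to $\T$.

So by Lemma~\ref{lem:cell}, some member of $\T$ is a cell. Flip it by moving
$h$ across the opposite corner. If this cell is $T$ itself, then $h$ no longer
meets $\Delta$ and we are done. Otherwise, $h$ still cuts off the same corner
of $\Delta$. The new triangle $T$ is contained in the old one, and its legs are
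contained in the old legs, so \eqref{eq:base} remains true. The closure of $T$
now contains one crossing fewer among those that are not on $h$. We repeat this
step, and after at most $\binom m2$ flips the edge $h$ has left $\Delta$.
\end{proof}

\subsection{Moving one edge}

In the next proposition, no consistency is required on the edge $e$ itself.
This will matter in Section~\ref{sec:realize}.

\begin{proposition}\label{prop:edge}
Let $D$ be a simple drawing, let $X$ be a set of edges, and let $e\in X$. Let
$\I$ be a set of crossing triangles of $D[X]$ that all have a side on $e$ and
are empty in $D$. Suppose that, in $D[X]$, the set $\I$ is consistent on every
edge of $X\setminus\{e\}$. Then $O(|\I|\,m^3)$ triangle flips transform $D$
into a drawing $D'$ with $\Ord(D'[X])=\Ord(D[X])^{\I}$.
\end{proposition}

\begin{proof}
We use induction on $|\I|$. Let $\I\neq\emptyset$. We check that $\I$ satisfies
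the hypothesis of Lemma~\ref{lem:cell} in the drawing $D[X]$. Let $efg\in\I$,
and let $h\in X$ cross the leg on $f$. The order on $f$ is $e,h,g$. By (R1), we
have $efh\in\I$ or $fgh\in\I$. The second triple does not contain $e$, so
$efh\in\I$, as required.

Thus some $\tau\in\I$ is a cell of $D[X]$. It is empty in $D$, and none of its
chords lies in $X$. By Lemma~\ref{lem:clear}, we can turn it into a cell of $D$
with $O(m^3)$ flips that do not change $D[X]$. Then we flip $\tau$. In the
resulting drawing, the members of $\I\setminus\{\tau\}$ are still empty
crossing triangles, and inverting them gives the same order system on $X$ as
before. So the induction hypothesis applies.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:reorder} and~\ref{thm:main}}

Number the edges $e_1,\dots,e_m$ arbitrarily, and let
$X_k=\{e_1,\dots,e_k\}$.

\begin{proof}[Proof of Theorem~\ref{thm:reorder}]
Let $\Ord^*=\Ord(D)^{\I}$ be the target. At any time during the transformation,
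call a triple \emph{wrong} if the current drawing and $\Ord^*$ differ on it.
Then $\Ord^*$ arises from the current order system by inverting the wrong
triples.

Every wrong triple spans an empty crossing triangle. Initially, this holds by
Lemma~\ref{lem:empty}. It stays true because flips preserve empty crossing
triangles, and because the only triple whose status a flip changes is a cell.

For $k=1,\dots,m$, we ensure that no triple within $X_k$ is wrong. If this has
been achieved for $X_{k-1}$, then all wrong triples within $X_k$ contain $e_k$.
They form a consistent set for the subdrawing on $X_k$, because $\Ord^*$ is
transitive. Proposition~\ref{prop:edge} with $X=X_k$ and $e=e_k$ corrects all
of them with $O(k^2m^3)$ flips. Summing over $k$ gives $O(m^6)$ flips.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(ii). Consider a flip of a triple $\tau$. If $F=\tau$, then it
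is also a flip of the subdrawing on $F$. Otherwise, it can be carried out by
redrawing an edge outside $F$.

(ii)$\Rightarrow$(iii). The crossings and their rotations are determined by
pairs of edges, and the rotation of a vertex is determined by triples of edges.
Hence the two drawings have the same ERS. A simple drawing of three edges
admits a flip only if they span a crossing triangle, and every such flip
reverses the orders on all three edges. This gives the second condition.

(iii)$\Rightarrow$(i). By assumption, $\Ord(D_2)=\Ord(D_1)^{\I}$ for a set $\I$
of crossing triangles of $D_1$. This set is consistent, since $\Ord(D_2)$ is
transitive. By Theorem~\ref{thm:reorder}, a sequence of $O(m^6)$ flips
transforms $D_1$ into a drawing with order system $\Ord(D_2)$. This drawing is
cellular and has the same ERS as $D_2$. Therefore it is strongly isomorphic to
$D_2$.
\end{proof}

\section{On the realizability of triple systems}\label{sec:realize}

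An \emph{abstract triple system} consists of
\begin{itemize}
\item a graph with a rotation at every vertex,
\item a set of pairs of non-adjacent edges that are declared to cross, each
with one of the two possible rotations,
\item a set $\C$ of triples of pairwise crossing edges, and
\item an order system $\Ord$, which need not be transitive.
\end{itemize}
A \emph{realization} is a cellular simple drawing $D$ with the given ERS whose
crossing triangles are exactly the triples in $\C$, and for which
$\Ord(D)=\Ord^{\J}$ holds for some $\J\subseteq\C$. We regard the choice of
$\J$ as an assignment of Boolean values, with one variable for each triple in
$\C$.

If a realization exists, then by Theorem~\ref{thm:reorder} \emph{every}
transitive assignment comes from one. So the task is to find a transitive
assignment. Transitivity is expressed by clauses with three variables, but
Lemma~\ref{lem:empty} and Proposition~\ref{prop:edge} reduce the task to a
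sequence of 2-SAT instances.

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
The algorithm has three steps, and it rejects whenever a step cannot be carried
out.

\smallskip\noindent\textbf{Step 1: Fix the forced values.}
For every set $F$ of at most five edges, enumerate those assignments to the
triples of $\C$ within $F$ for which the order system restricted to $F$ is
transitive. There must be at least one. If all of them give some triple the
same value, then \emph{fix} this triple to that value.

\smallskip\noindent\textbf{Step 2: Assign the other values edge by edge.}
For $k=1,\dots,m$, choose values for the unfixed triples of $\C$ within $X_k$
that contain $e_k$. We require that the order system restricted to $X_k$ is
transitive on every edge $f\in X_{k-1}$.

Transitivity on $f$ is a condition on each three edges that cross $f$. If
$e_k$ is not among them, no new variable is involved. If they are $e_k,g,h$,
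then only the variables of $e_kfg$ and $e_kfh$ can be new. Hence the
requirement is a 2-SAT instance of polynomial size, and we take any solution.

\smallskip\noindent\textbf{Step 3: Construct and verify.}
Check that the resulting order system is transitive. Together with the ERS, it
defines a rotation system for the graph in which all crossings are replaced by
vertices. Check that this graph is connected, and compute its cellular
embedding. This is a cellular simple drawing of the given graph on some
surface. For every triple of pairwise crossing edges, cut the surface along
their closed curve, and use Euler's formula to test whether they span a
crossing triangle. Accept if the crossing triangles are exactly the triples
in~$\C$.

\smallskip
All steps take polynomial time, and if the algorithm accepts, then it has
constructed a realization. Conversely, let $D$ be any realization. We show that
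the algorithm accepts.

Every drawing obtained from $D$ by flips is again a realization, so it defines
a transitive assignment. Thus Step~1 succeeds, and all these drawings agree
with the fixed values. If the triangle of some $\tau\in\C$ is not empty in $D$,
then Lemma~\ref{lem:empty} provides a set $F$ on which every transitive
assignment agrees with $D$ at $\tau$. So $\tau$ is fixed. In other words, all
unfixed triples span empty triangles.

We claim that for every $k$, there is a drawing $D_k$, obtained from $D$ by
flips, that agrees with the chosen values on all triples within $X_k$. Let
$D_0=D$, and suppose that $D_{k-1}$ exists. Its values solve the 2-SAT instance
of round $k$, so the algorithm finds some solution. Let $\I$ be the set of
triples within $X_k$ on which this solution differs from $D_{k-1}$. These
triples are unfixed and contain $e_k$, so they span empty triangles with a side
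on $e_k$. By the requirement in Step~2, the set $\I$ is consistent in
$D_{k-1}[X_k]$ on all edges other than $e_k$. Proposition~\ref{prop:edge} now
yields $D_k$.

The drawing $D_m$ is a realization with exactly the order system computed in
Step~2. Hence Step~3 constructs a copy of $D_m$, up to an
orientation-preserving homeomorphism, and accepts. Finally, the surface
constructed by the algorithm does not depend on $D$, and it is homeomorphic to
the surface of $D$. So all realizations lie on homeomorphic surfaces.
\end{proof}

\section{Conclusion \& open questions}\label{sec:open}

Cellular simple drawings of arbitrary graphs are classified up to triangle
flips by their triple systems (Theorem~\ref{thm:main}), and the triple systems
that occur can be recognized in polynomial time (Theorem~\ref{thm:realize}). In
both respects, triple systems play the role for general graphs that rotation
systems play for complete graphs.

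Our bound on the number of flips leaves room for improvement. Two arrangements
of $m$ pseudolines can differ in all $\binom m3$ triples, while our procedure
spends up to $O(m^3)$ flips on clearing each triangle.

\begin{quest}
Are any two flip-equivalent simple drawings with $m$ edges connected by
$O(m^3)$ triangle flips?
\end{quest}

In the non-simple examples for Theorem~\ref{thm:tight}, the number of crossings
between two edges grows with $k$.

\begin{quest}
Fix $t\ge2$, and consider connected drawings on the sphere in which any two
edges cross at most $t$ times. Is flip-equivalence of such drawings determined
by subdrawings whose size is bounded in terms of $t$?
\end{quest}

The same examples show that flip-equivalence of arbitrary drawings contains the
word problem for positive braids.

\begin{quest}
Can flip-equivalence of drawings that are not simple be decided in polynomial
time?
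\end{quest}

\end{document}
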